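\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{prob}{Problem}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\IS}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The optimal constant in the subinvariance of uniform domains]{The optimal constant in the subinvariance of uniform domains in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform domain, subinvariance, FQC mapping, quasihyperbolic metric, carrot, sharp estimate.}

\begin{abstract}
Let $f$ be a freely quasiconformal mapping of a domain in a real Banach space of dimension $n\in[2,\infty]$ onto an $a$-uniform domain. Huang, Vuorinen and Wang proved that $f$ maps $c$-uniform subdomains onto $c'$-uniform domains. We find the order of the best $\log c'$ in $a$, $c$ and $n$ simultaneously. It is
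$$(ac)^{1-1/n}\log a+cn\log\Big(1+\frac{a\log a}{n}\Big),$$
which for $n=\infty$ means $2ac\log a$. This order is attained in every Banach space, by mappings of arbitrarily small distortion. For the upper bound, the uniformity of the target is replaced by a weaker condition, which is also necessary.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

V\"ais\"al\"a's theory of freely quasiconformal (FQC) mappings \cite{V1,V2} carries quasiconformality over to Banach spaces by using the quasihyperbolic metric in place of the modulus. Uniform domains play a central part in it. A quasiconformal image of a uniform domain need not be uniform, but uniformity is \emph{subinvariant}: a mapping onto a uniform domain preserves the uniformity of subdomains. In $\IR^n$ this follows from results of Fern\'andez, Heinonen and Martio \cite[pp.~120--121]{FHM} and V\"ais\"al\"a \cite[Theorem 5.6]{V0}. V\"ais\"al\"a proved it for quasihyperbolic mappings in Banach spaces \cite[Theorem 2.44]{V3} and asked about FQC mappings. Huang, Vuorinen and Wang answered his question.

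\begin{Thm}[{\cite[Theorem 1]{HVW}}]\label{ThmA}
Let $f$ be a $\psi$-FQC mapping of a domain $D\subset E$ onto an $a$-uniform domain $D'\subset E'$, where $E$ and $E'$ are real Banach spaces of dimension at least $2$. Then $f$ maps each $c$-uniform domain $G\subset D$ onto a $c'$-uniform domain, where $c'$ depends only on $a$, $c$ and $\psi$.
\end{Thm}

Li, Huang, Wang and Zhou \cite{LHWZ} extended Theorem \ref{ThmA} to a class of quasiconvex metric spaces. See also \cite{LVZ} for weakly quasisymmetric mappings and \cite{HLPW} for John domains in $\IR^n$. These results assert the existence of a constant, and the one produced in \cite{HVW} is a tower of at least three exponentials. As far as we know, the following has not been determined before, even in the plane.

\begin{prob}\label{prob}
How does the best constant $c'$ in Theorem \ref{ThmA} depend on $a$, on $c$ and on the dimension?
\end{prob}

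We may always assume that $a,c\ge2$. For $2\le n<\infty$ put
$$\Lambda_n(a,c)=(ac)^{1-1/n}\log a+cn\log\Big(1+\frac{a\log a}{n}\Big),$$
and let $\Lambda_\infty(a,c)=2ac\log a$ be the limit as $n\to\infty$. Our two theorems solve Problem \ref{prob}, up to a constant factor in $\log c'$.

\begin{thm}\label{thm1}
Let $f:D\to D'$ be $\psi$-FQC, where $D\subset E$, $D'\subset E'$ and $\dim E=n\in[2,\infty]$. Let $G\subset D$ be a $c$-uniform domain. Suppose that
\begin{equation}\label{rel}
\text{any two points of $f(G)$ are joined by an $a$-uniform arc of $D'$.}
\end{equation}
Then $f(G)$ is $c'$-uniform with
$$\log c'\le C\,\Lambda_n(a,c),$$
where $C$ depends only on $\psi$.
\end{thm}

Condition \eqref{rel} holds if $D'$ is $a$-uniform, so Theorem \ref{thm1} contains Theorem \ref{ThmA}. It also holds if $f(G)$ is $a$-uniform. Hence \eqref{rel}, for some $a$, is necessary and sufficient for the uniformity of $f(G)$. Uniformity conditions imposed only on certain pairs of points go back to \cite{V3}.

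\begin{thm}\label{thm2}
For each $M>1$ there is $C=C(M)$ with the following property. Let $E$ be any real Banach space of dimension $n\in[2,\infty]$, and let $a,c\ge C$. Then there are bounded domains $G\subset D$ and $D'$ in $E$ and a $\psi$-FQC mapping $f:D\to D'$ with $\psi(t)=Mt$, such that $D'$ is $a$-uniform, $G$ is $c$-uniform, and $f(G)$ is not $c'$-uniform unless
$$\log c'\ge \Lambda_n(a,c)/C .$$
\end{thm}

A $K$-quasiconformal mapping in $\IR^n$ is $\psi$-FQC with $\psi$ depending only on $n$ and $K$ \cite[Theorem 3]{GO}. The mappings of Theorem \ref{thm2} are locally $M$-bilipschitz up to scaling, so in $\IR^n$ their dilatation tends to $1$ as $M\to1$. We obtain the following, where $\asymp$ means comparability for all large $a$ and $c$.

\begin{cor}\label{cor1}
\begin{enumerate}
\item Let $E$ be infinite dimensional, and let $\psi(t)\ge Mt$ for some $M>1$. The best constant in Theorem \ref{ThmA} satisfies $\log c'\asymp ac\log a$, with constants depending only on $\psi$.
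\item For $K$-quasiconformal mappings in $\IR^n$ with $K>1$, the best constant satisfies
$$\log c'\asymp\big(c+(ac)^{1-1/n}\big)\log a,$$
with constants depending only on $n$ and $K$.
\end{enumerate}
\end{cor}

Thus, for fixed large $c$, the growth of $\log c'$ is $\sqrt a\log a$ in the plane and $a\log a$ in infinite dimensional spaces. We do not try to optimize the dependence of $C$ on $\psi$.

The proof of Theorem \ref{thm1} does not use neargeodesics. Its main point is that two carrots in $G$ which are far apart, relative to their scales, cannot have images that cross the same very thick annulus. Otherwise \eqref{rel} gives many disjoint connections between them in $D$, and these are too short, or too many for the available volume. The examples of Theorem \ref{thm2} are ladders whose rungs realize this count.

Section \ref{sec-2} contains the preliminaries. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-3} and \ref{sec-4}.

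\section{Preliminaries}\label{sec-2}

\subsection{Notation}
The spaces $E$ and $E'$ are real Banach spaces of dimension at least $2$. We write $\IB(x,r)$ for an open ball, $\IS(x,r)$ for a sphere, $[x,y]$ for a segment and $\ell(\gamma)$ for the length of a path. The distance from $x\in\Omega$ to $\partial\Omega$ is $d_\Omega(x)$; it is $\infty$ if $\Omega$ is the whole space. A prime on a point or a set denotes its image under $f$.

\subsection{Uniform domains and carrots}
\begin{defin}[cf.\ \cite{MS}]
A rectifiable path $\gamma$ from $x$ to $y$ in $\Omega$ is \emph{$b$-uniform} in $\Omega$ if $\ell(\gamma)\le b|x-y|$ and
$$\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le b\,d_\Omega(z)\quad\text{for all } z \text{ on }\gamma.$$
A domain is \emph{$b$-uniform} if any two of its points are joined by a $b$-uniform arc.
\end{defin}

Erasing loops turns a $b$-uniform path into a $b$-uniform arc, so it is enough to construct paths.

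\begin{defin}
A \emph{$b$-carrot} in $\Omega$ is a path $\alpha:[0,L]\to\Omega$, parametrized by length and possibly constant, such that $s\le b\,d_\Omega(\alpha(s))$ for all $s$.
\end{defin}

A subpath of a $b$-carrot, run in the same direction, is a $b$-carrot. A $b$-uniform path consists of two $b$-carrots that run from its endpoints to its midpoint.

\begin{lem}\label{star}
Let $U_1,U_2\subset\Omega$ be convex open sets containing $\IB(o,r)$, and let $b\ge1$. Any $z\in U_1$ and $w\in U_2$ with $|z-o|,|w-o|\le br$ are joined by a $5b$-uniform path of $\Omega$ lying in $\overline{\IB}(o,br)$.
\end{lem}

\begin{proof}
Put $\lambda=\min\{1,2|z-w|/r\}$, $z_1=z+\lambda(o-z)$ and $w_1=w+\lambda(o-w)$. The polygon $z,z_1,w_1,w$ has length at most $2\lambda br+|z-w|\le5b|z-w|$. By convexity $d_\Omega(z+\mu(o-z))\ge\mu r$ for $0\le\mu\le1$, and similarly for $w$. Since $|z_1-w_1|\le\lambda r/2$, we have $d_\Omega\ge\lambda r/2$ on $[z_1,w_1]$. The lemma follows.
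\end{proof}

\subsection{The quasihyperbolic and distance ratio metrics}
Let $\Omega\ne E$ be a domain. The quasihyperbolic length of a path is $\ell_\Omega(\gamma)=\int_\gamma|dz|/d_\Omega(z)$, and $k_\Omega$ is the associated metric \cite{GP}. We use the standard estimates (see \cite{V1})
\begin{equation}\label{kj}
k_\Omega(x,y)\ge j_\Omega(x,y):=\log\Big(1+\frac{|x-y|}{\min\{d_\Omega(x),d_\Omega(y)\}}\Big)\ge\Big|\log\frac{d_\Omega(x)}{d_\Omega(y)}\Big|,
\end{equation}
and $k_\Omega(x,y)\le2|x-y|/d_\Omega(x)$ if $|x-y|\le d_\Omega(x)/2$.

If $\alpha$ is a $b$-carrot with $b\ge1$ that starts at $u$, then $d_\Omega(u)+s\le3b\,d_\Omega(\alpha(s))$. Hence
\begin{equation}\label{klength}
\ell_\Omega(\alpha)\le3b\log\big(1+\ell(\alpha)/d_\Omega(u)\big).
\end{equation}

\subsection{FQC and quasisymmetric mappings}
\begin{defin}
Let $\psi$ be a self-homeomorphism of $[0,\infty)$ with $\psi(t)\ge t$. A homeomorphism $f:D\to D'$ is \emph{$\psi$-FQC} if, for every subdomain $\Omega\ne E$ of $D$, we have $\Omega'\neq E'$ and
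$$k_{\Omega'}(x',y')\le\psi(k_\Omega(x,y)),\qquad k_{\Omega}(x,y)\le\psi(k_{\Omega'}(x',y'))\qquad(x,y\in\Omega).$$
\end{defin}

Cutting a path into pieces of quasihyperbolic length at most $1$ gives
\begin{equation}\label{coarse}
k_\Omega(x,y)\le\psi(1)\big(k_{\Omega'}(x',y')+1\big).
\end{equation}
An embedding $g$ is \emph{$\eta$-quasisymmetric} if $|x-y|\le t|x-z|$ implies $|gx-gy|\le\eta(t)|gx-gz|$.

\begin{Thm}[{\cite[Theorems 5.10 and 5.13]{V1}}]\label{ThmB}
Let $f:D\to D'$ be $\psi$-FQC. Then $D=E$ if and only if $D'=E'$. Moreover, $f^{-1}$ is $\eta$-quasisymmetric in $\IB(p,\frac34d_{D'}(p))$ for each $p\in D'$, where $\eta$ depends only on $\psi$.
\end{Thm}

\section{The proof of Theorem \ref{thm1}}\label{sec-3}

\noindent{\bf Basic assumption.} In this section the hypotheses of Theorem \ref{thm1} are in force. We may assume that $G\ne E$. A \emph{carrot} is a $c$-carrot in $G$. For $x\in G$ we put $d(x)=d_G(x)$ and $d'(x)=d_{G'}(x')$. The letter $C$ denotes constants depending only on $\psi$. We write $\Lambda=\Lambda_n(a,c)$ and $H=a\log a$, and $O(\Lambda)$ stands for a quantity of absolute value at most $C\Lambda$. Since $n\log(1+H/n)\ge\log(1+H)\ge\log a$, we have
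\begin{equation}\label{Lam}
\Lambda\ge c\log a\ge\log(ac).
\end{equation}
Let $\epsilon_0=\frac12\psi^{-1}(\frac15)\le\frac1{10}$. By \eqref{kj}, in every subdomain $\Omega\ne E$ of $D$,
\begin{equation}\label{small}
k_\Omega(u,v)\le2\epsilon_0\quad\text{implies}\quad|u'-v'|\le\tfrac14\min\{d_{\Omega'}(u'),d_{\Omega'}(v')\},
\end{equation}
and the same holds for $f^{-1}$.

\subsection{Four auxiliary lemmas}
Comparing distance ratio metrics, as in the first lemma, is a familiar step in proofs of uniformity; see for instance \cite{Xie,ZLR}. Here we need the linear dependence on $a$.

\begin{lem}\label{jj}
For $u,v\in G$ we have $j_G(u,v)\le Ca\big(\log a+j_{G'}(u',v')\big)$.
\end{lem}

\begin{proof}
Write $j'=j_{G'}(u',v')$. By symmetry it suffices to estimate $\log(1+|u-v|/d(u))$. Let $B'=\IB(u',\frac34d_{D'}(u'))$. If $|w'-u'|\le\epsilon_0d'(u)$, then $|w-u|\le d(u)$ by \eqref{small}. If $w'\in B'$ and $|w'-u'|\le2^i\epsilon_0d'(u)$, then Theorem \ref{ThmB} and repeated bisection of $[u',w']$ give $|w-u|\le\eta(2)^id(u)$. Hence
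\begin{equation}\label{power}
|w-u|\le C\big(1+|w'-u'|/d'(u)\big)^Cd(u)\qquad(w'\in B').
\end{equation}
This settles the case $v'\in B'$.

Otherwise $D'\ne E'$ and $D\ne E$. Choose $w$ with $|w-u|=\epsilon_0d_D(u)$. By \eqref{small}, $|w'-u'|\le\frac14d_{D'}(u')\le|v'-u'|$, so \eqref{power} gives $\log(d_D(u)/d(u))\le C(1+j')$. By \eqref{rel} and \eqref{klength}, $k_{D'}(u',v')\le6a(\log a+j')$. Thus \eqref{kj} and \eqref{coarse} yield
$$\log\big(1+|u-v|/d_D(u)\big)\le Ca(\log a+j').$$
Adding the two estimates proves the lemma.
\end{proof}

\begin{lem}\label{rung}
Let $p\in G'$, and let $R>0$ satisfy $R<d_{D'}(p)/2$ or $R>4a\,d_{D'}(p)$. Let $u',v'\in G'\cap\IS(p,R)$ and $0<\delta\le\min\{R,d'(u),d'(v)\}$. Then $u$ and $v$ lie in a domain $\Omega\subset D$ such that
$$\Omega'\subset\{z:R/(8a)<|z-p|<4aR\}\quad\text{and}\quad k_\Omega(u,v)\le Ca\log(aR/\delta).$$
\end{lem}

\begin{proof}
Let $V$ be the intersection of $D'$ with the annulus, and let $\Omega'$ be the component of $V$ containing $u'$.

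Suppose that $R<d_{D'}(p)/2$. The unit circle of a normed plane has length at most $8$ (Go\l\k ab's theorem, see \cite[Chapter 4]{Th}). So $u'$ and $v'$ are joined on $\IS(p,R)$ by a path of length at most $4R$. On this path $d_V\ge R/2$, whence $k_{\Omega'}(u',v')\le8$.

Suppose that $R>4a\,d_{D'}(p)$. Let $z$ lie on an $a$-uniform arc of $D'$ from $u'$ to $v'$, at length $s\le aR$ from the nearer endpoint. Then $|z-p|\le2aR$ and
$$R-|z-p|\le s\le a\,d_{D'}(z)\le a|z-p|+R/4 .$$
So $|z-p|\ge R/(2a)$ and $d_{D'}(z)\le\frac32|z-p|$. It follows that $z\in V$ and $d_V(z)\ge d_{D'}(z)/2$. By \eqref{klength}, $k_{\Omega'}(u',v')\le12a\log(1+aR/\delta)$.

In both cases \eqref{coarse} completes the proof.
\end{proof}

The dimension enters only through the next lemma.

\begin{lem}\label{pack}
Let $n<\infty$, and let $\Omega_1,\dots,\Omega_m$ be disjoint proper domains in $E$. Let $u_i,v_i\in\Omega_i$ satisfy $k_{\Omega_i}(u_i,v_i)<K$. Suppose that all the $u_i$ lie on a path of length at most $\tau$, and that $|u_i-v_j|\ge2^Nr$ for all $i,j$, where $r>0$ and $1\le N\le K$ is an integer. Then
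$$m\le(1+\tau/r)(1024K/N)^{n-1}.$$
\end{lem}

\begin{proof}
Let $\varphi$ be the distance to $\{u_1,\dots,u_m\}$. Join $u_i$ to $v_i$ by a path $\gamma_i$ with $\ell_{\Omega_i}(\gamma_i)<K$. For some $\rho\in\{r,2r,\dots,2^{N-1}r\}$, the parts $\gamma_i^*$ of the $\gamma_i$ in $\{\rho<\varphi<2\rho\}$ have total quasihyperbolic length at most $mK/N$. So $\ell_{\Omega_i}(\gamma_i^*)\le2K/N$ for at least $m/2$ indices $i$.

Put $\theta=N/(4K)$ and fix such an $i$. The part of $\gamma_i^*$ on which $d_{\Omega_i}<\theta\rho$ has length at most $\rho/2$. Since $\varphi$ is $1$-Lipschitz and maps $\gamma_i^*$ onto $(\rho,2\rho)$, it maps the remaining part onto a set of measure at least $\rho/2$. This set contains at least $1/(8\theta)$ numbers at mutual distances at least $2\theta\rho$. Hence $\Omega_i\cap\{\varphi<3\rho\}$ contains at least $1/(8\theta)$ disjoint balls of radius $\theta\rho$.

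The set $\{\varphi<3\rho\}$ is covered by at most $1+\tau/r$ balls of radius $4\rho$. Comparing volumes, we get $m\theta^{n-1}/16\le(1+\tau/r)4^n$, which implies the lemma.
\end{proof}

The \emph{logarithmic measure} on $(0,\infty)$ is $dR/R$. The next lemma says that the image of a carrot meets most spheres in a well controlled position.

\begin{lem}\label{radii}
Let $\alpha$ be a carrot, $p\in G'$, $\tau>0$ and $W_0\ge1$. Put
$$R(s)=|f(\alpha(s))-p|,\qquad \omega(s)=1+|\log(s/\tau)|.$$
There is a set $X_\alpha$ of logarithmic measure at most $CcW_0$ such that, whenever $R(s)\ge d_{G'}(p)$ and $R(s)\notin X_\alpha$, we have $s>0$ and
\begin{equation}\label{good}
\omega(s)>W_0,\qquad d'(\alpha(s))\ge\frac{R(s)}{\omega(s)^2},\qquad d(\alpha(s))\le\frac{\omega(s)^2s}{c}.
\end{equation}
\end{lem}

\begin{proof}
Divide the parameter interval at $0=s_0<\dots<s_N$ into pieces of quasihyperbolic length $\epsilon_0$, the last one being possibly shorter. Call $s$ \emph{bad} if $R(s)\ge d_{G'}(p)$ and either $s=0$ or \eqref{good} fails. Let $X_\alpha$ be the union of the intervals $R([s_{i-1},s_i])$ over the pieces that contain a bad parameter.

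Let $s\in[s_{i-1},s_i]$ be bad, and put $q=d'(\alpha(s))/R(s)\le2$. By \eqref{small}, the logarithmic measure of $R([s_{i-1},s_i])$ is at most $\log\frac{4+q}{4-q}\le q$. So the first and the last piece contribute at most $4$.

Now let $1<i<N$. Put $\zeta=c\,d(\alpha(s))/s\ge1$ and $\chi(s)=\min\{1,W_0^2/\omega(s)^2\}$. Whichever inequality of \eqref{good} fails, we have $q\le2\zeta\chi(s)$. On each piece $d$ varies by a factor of at most $e^{\epsilon_0}$. Hence
$$d(\alpha(s))\le C(s_i-s_{i-1}),\qquad s_i-s_{i-1}\le2(s_{i-1}-s_{i-2}).$$
In particular $s_i\le3s_{i-1}$, and $\chi$ varies by a factor of at most $9$ on the piece. Therefore $q\le Cc\int_{s_{i-1}}^{s_i}\chi(t)\,dt/t$. Since $\int_0^\infty\chi(t)\,dt/t\le4W_0$, summation proves the lemma.
\end{proof}

\subsection{Separated carrots and annuli}
\begin{defin}
Let $\alpha$ and $\beta$ be carrots, and let $I$ and $J$ be compact subintervals of their parameter intervals. We call $\alpha|_I$ and $\beta|_J$ \emph{separated} if there is $\tau>0$ such that $I\subset[0,\tau]$ and either
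\begin{enumerate}
\item[(i)] $J\subset[\tau,\infty)$, or
\item[(ii)] $J\subset[0,\tau]$ and $\dist(\alpha(I),\beta(J))\ge\tau/c$.
\end{enumerate}
\end{defin}

\begin{prop}\label{key}
Let $\alpha|_I$ and $\beta|_J$ be separated, let $p\in G'$, and let $d_{G'}(p)\le R_1<R_2$. If $f(\alpha(I))$ and $f(\beta(J))$ both meet $\IS(p,R)$ for every $R\in[R_1,R_2]$, then $\log(R_2/R_1)\le C\Lambda$.
\end{prop}

\begin{proof}
Let $W_0=C_1\Lambda/c$, where $C_1\ge30$ will be chosen below. By \eqref{Lam}, $W_0\ge20$. Remove from $[R_1,R_2]$ the sets $X_\alpha$ and $X_\beta$ of Lemma \ref{radii}, and also $[d_{D'}(p)/2,4a\,d_{D'}(p)]$ if $D'\ne E'$. In the rest choose a maximal set $\mathcal R$ of radii whose mutual ratios are at least $a^7\ge32a^2$. Then
\begin{equation}\label{count}
\log(R_2/R_1)\le CC_1\Lambda+\log(8a)+14\,(\#\mathcal R)\log a .
\end{equation}

For $R\in\mathcal R$ choose $s\in I$ and $t\in J$ such that $f(\alpha(s))$ and $f(\beta(t))$ lie on $\IS(p,R)$. Both parameters satisfy \eqref{good}. Sort $\mathcal R$ into classes according to the number $W\in\{W_0,2W_0,4W_0,\dots\}$ with
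$$W<\max\{\omega(s),\omega(t)\}\le2W,$$
and according to which of $\omega(s)$, $\omega(t)$ gives the maximum. Fix a nonempty class, with $m$ elements and corresponding points $u_i=\alpha(s_i)$, $v_i=\beta(t_i)$. In case (ii) the roles of $\alpha$ and $\beta$ are symmetric, so there we may assume that $\omega(s_i)$ gives the maximum.

Put $\tau_*=\tau e^{1-W}$ if $\omega(s_i)$ gives the maximum, and $\tau_*=\tau$ otherwise. We claim that for all $i$ and $j$,
\begin{equation}\label{apart}
s_i\le\tau_*,\qquad d(u_i)\le4W^2\tau_*/c,\qquad|u_i-v_j|\ge e^{W-2}\tau_*/c .
\end{equation}
The first inequality is clear, and the second follows from \eqref{good}. In case (ii) the third holds by hypothesis. In case (i) we have $t_j\ge e^{W-1}\tau_*$, so
$$|u_i-v_j|\ge d(v_j)-d(u_i)\ge(e^{W-1}-4W^2)\tau_*/c\ge e^{W-2}\tau_*/c .$$

By \eqref{apart}, $j_G(u_i,v_i)\ge W/2$. By \eqref{good}, $j_{G'}(u_i',v_i')\le\log(1+8W^2)$. Lemma \ref{jj} gives $W\le Ca\log(aW)$, and hence
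\begin{equation}\label{WH}
W\le C_2H ,
\end{equation}
where $C_2$ does not depend on $C_1$. If $n=\infty$, then $W\ge W_0=2C_1H$. So the choice $C_1\ge C_2$ forces $\mathcal R=\emptyset$, and \eqref{count} finishes the proof.

Let $n<\infty$. Apply Lemma \ref{rung} with $\delta=R/(4W^2)$ to each radius of the class. The annuli are disjoint. In view of \eqref{WH}, we get disjoint domains $\Omega_i$ with $k_{\Omega_i}(u_i,v_i)<K$, where $K=CH\ge W$. By \eqref{apart}, Lemma \ref{pack} applies with the path $\alpha|_{[0,\max s_i]}$, with $r=e^{W/2}\tau_*/c$ and with $N=\lfloor W/2\rfloor$. It gives
$$m\le\big(1+ce^{-W/2}\big)\,(C_3H/W)^{n-1},$$
where $C_3$ does not depend on $C_1$. We take $C_1\ge C_3$. The two terms of $\Lambda$ show that
$$W_0\ge C_1H(ac)^{-1/n},\qquad W_0\ge C_1n\log(1+X),\quad\text{where } X=H/n .$$
Hence $C_3H/W_0\le(ac)^{1/n}$, and also $C_3H/W_0\le X/\log(1+X)\le1+X$. As $(1+X)^n\le e^{W/2}$, we conclude that
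$$m\le\big((ac)^{1-1/n}+c\big)\,W_0/W .$$
Summing over the classes gives $\#\mathcal R\le4((ac)^{1-1/n}+c)$. So $(\#\mathcal R)\log a\le4\Lambda$, and \eqref{count} completes the proof.
\end{proof}

\subsection{Chains of carrots}
For $x,y\in G$ put
$$\varrho(x,y)=|x'-y'|+\max\{d'(x),d'(y)\},\qquad h(x,y)=\log\frac{\varrho(x,y)}{\sqrt{d'(x)d'(y)}} .$$
Up to a factor $2$, $h$ is the pullback of Ibragimov's metric \cite{Ib} on $G'$. We recall why it is Gromov hyperbolic. The function $\varrho$ satisfies the triangle inequality. Multiplying out shows that $\varrho(x,z)d'(y)\le\varrho(x,y)\varrho(y,z)$, which is the triangle inequality for $h$. If $\varrho(x,z)$ is the smallest of $\varrho(x,z)$, $\varrho(y,w)$, $\varrho(x,w)$, $\varrho(y,z)$, then $\varrho(x,y)\varrho(z,w)\le4\varrho(y,z)\varrho(x,w)$, and the other cases are symmetric. For the Gromov product $(x|y)_w=\frac12(h(x,w)+h(y,w)-h(x,y))$ this gives
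\begin{equation}\label{hyp}
(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\log2 .
\end{equation}
Note also that $h$ is continuous and that $j_{G'}(x',y')\le2h(x,y)$.

\begin{cor}\label{cross}
There is a number $\Delta=C\Lambda\ge3$ such that, if $\alpha|_I$ and $\beta|_J$ are separated, $x,y\in\alpha(I)$ and $z,w\in\beta(J)$, then
$$h(x,y)+h(z,w)\le h(x,z)+h(y,w)+\Delta .$$
\end{cor}

\begin{proof}
We may assume that $R_1:=\varrho(x,z)\le\varrho(y,w)$. Let $p=x'$ and $R_2=\min\{|y'-p|,|w'-p|\}$. Proposition \ref{key} gives $R_2\le e^{C\Lambda}R_1$. Hence the smaller of $\varrho(x,y)$ and $\varrho(z,w)$ is at most $2R_1+2R_2\le4e^{C\Lambda}\varrho(x,z)$. The larger exceeds it by at most $\varrho(x,z)+\varrho(y,w)$, and so is at most $6e^{C\Lambda}\varrho(y,w)$. Multiply these bounds and take logarithms.
\end{proof}

\begin{lem}\label{straight}
\begin{enumerate}
\item If $x,y,z$ are successive points of a carrot, then $h(x,y)+h(y,z)\le h(x,z)+\Delta$.
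\item Consider two carrots, in either direction, one with endpoints $x,y$ and one with endpoints $z,y$. Let $u$ lie on the first and $v$ on the second. If $h(u,y)=h(v,y)\le(x|z)_y$, then $h(u,v)\le2\Delta$.
\item If a carrot $\alpha$ runs from $x$ to $y$ and a carrot $\beta$ runs from $y$ to $z$, then $(x|z)_y\le3\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $y$ has a positive parameter. The parts of the carrot before and after $y$ are separated by (i). Apply Corollary \ref{cross} to the pairs $x,y$ and $z,y$.

(2) By (1), both $(x|u)_y$ and $(z|v)_y$ are at least $h(u,y)-\Delta/2$. Using \eqref{hyp} twice, we get $(u|v)_y\ge h(u,y)-\Delta/2-2\log2$. So $h(u,v)\le\Delta+4\log2\le2\Delta$.

(3) Let $T=(x|z)_y>0$. Choose $u=\alpha(s)$ and $v=\beta(t)$ with $h(u,y)=h(v,y)=T/2$. Then $t>0$, and $h(u,v)\le2\Delta$ by (2). If $s\le t$, the part of $\alpha$ before $u$ and the part of $\beta$ after $v$ are separated, so
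$$h(x,z)+T\le h(x,u)+h(z,v)\le h(x,z)+h(u,v)+\Delta .$$
If $s>t$, the part of $\beta$ before $v$ and the part of $\alpha$ after $u$ are separated, so
$$T=h(y,v)+h(y,u)\le h(v,u)+\Delta .$$
In both cases $T\le3\Delta$.
\end{proof}

We now use the uniformity of $G$. The image of a uniform arc may make a long detour near the image of its midpoint. The next lemma shows that one shortcut removes it.

\begin{lem}\label{chain}
For $x,y\in G$ there are points $x=x_0,x_1,\dots,x_4=y$ such that $x_{i-1}$ and $x_i$ are the endpoints of a carrot for each $i$, and
$$\sum_{i=1}^4h(x_{i-1},x_i)\le h(x,y)+O(\Lambda).$$
\end{lem}

\begin{proof}
Let $z$ be the midpoint of a $c$-uniform arc from $x$ to $y$, and let $\alpha$ and $\beta$ be the carrots from $x$ and $y$ to $z$. Put $T=(x|y)_z$. If $T\le3\Delta$, take $x_1=x_2=x_3=z$.

Otherwise choose $u_i=\alpha(s_i)$ and $v_i=\beta(t_i)$, with $s_0<s_1$ and $t_0<t_1$, such that
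$$h(u_0,z)=h(v_0,z)=T,\qquad h(u_1,z)=h(v_1,z)=T-3\Delta .$$
We may assume that $t_1\le s_1$. By Lemma \ref{straight}, $h(u_i,v_i)\le2\Delta$ for $i=0,1$, while $h(u_0,u_1)$ and $h(v_0,v_1)$ lie in $[3\Delta,4\Delta]$. By Corollary \ref{cross}, $\alpha|_{[s_0,s_1]}$ and $\beta|_{[t_0,t_1]}$ are not separated. So they contain points $u$ and $v$, respectively, with $|u-v|<s_1/c$. By Lemma \ref{straight}(1), the mutual $h$-distances of $u,u_0,u_1,v,v_0,v_1$ are $O(\Lambda)$, and
\begin{equation}\label{ends}
h(x,u)+h(v,y)\le h(x,z)+h(y,z)-2T+O(\Lambda)=h(x,y)+O(\Lambda).
\end{equation}

Let $z_1$ be the midpoint of a $c$-uniform path from $u$ to $v$. The carrot from $u$ to $z_1$ has length at most $s_1$, so it is separated from the part of $\alpha$ after $u_1$. Corollary \ref{cross} gives
$$h(u,z_1)+h(u_1,z)\le h(u,u_1)+h(z_1,z)+\Delta ,$$
and hence $(z|z_1)_u=O(\Lambda)$.

Finally, let $q$ be the midpoint of a $c$-uniform path from $z$ to $z_1$. There are carrots from $u$ to $z$, from $z$ to $q$, from $u$ to $z_1$ and from $z_1$ to $q$. By Lemma \ref{straight}(3),
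$$(z|q)_u=h(u,z)-(u|q)_z\ge h(u,z)-3\Delta,$$
and likewise $(z_1|q)_u\ge h(u,z_1)-3\Delta$. Now \eqref{hyp} shows that $h(u,x_2)=O(\Lambda)$ for at least one point $x_2\in\{z,z_1\}$. Take $x_1=u$ and $x_3=v$, and use \eqref{ends}.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
Let $x,y\in G$. If $|x'-y'|\le\frac12\max\{d'(x),d'(y)\}$, then $[x',y']$ is $1$-uniform in $G'$. So we assume the contrary, which gives $\varrho(x,y)\le3|x'-y'|$.

Divide each of the four carrots of Lemma \ref{chain} into pieces of quasihyperbolic length $\epsilon_0$, allowing one shorter piece in each. This gives successive points $x=p_0,p_1,\dots,p_N=y$. By \eqref{small},
\begin{equation}\label{sides}
|p'_i-p'_{i+1}|\le\tfrac14\min\{d'(p_i),d'(p_{i+1})\}.
\end{equation}
Hence the polygon $\Gamma$ through $p_0',\dots,p_N'$ lies in $G'$. We show that it is $e^{C\Lambda}$-uniform.

Let $i\le k\le l$. By Lemma \ref{straight}(1), inserting $p_i,p_k,p_l$ into the chain of Lemma \ref{chain} increases its sum by at most $3\Delta$. The triangle inequality then gives $h(p_i,p_k)+h(p_k,p_l)\le h(p_i,p_l)+O(\Lambda)$. That is,
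$$\varrho(p_i,p_k)\,\varrho(p_k,p_l)\le Q\,\varrho(p_i,p_l)\,d'(p_k),\qquad Q=e^{C\Lambda}.$$
Since $\varrho(p_i,p_l)\le\varrho(p_i,p_k)+\varrho(p_k,p_l)$ and $d'(p_k)\le\varrho(p_k,y)$, it follows that
\begin{gather}
\min\{\varrho(p_i,p_k),\varrho(p_k,p_l)\}\le2Q\,d'(p_k),\label{cone}\\
\varrho(x,p_k)\le Q\varrho(x,y).\label{turn}
\end{gather}

Put $m_i=\min\{\varrho(x,p_i),\varrho(y,p_i)\}$. Then $d'(p_i)\le m_i\le2Qd'(p_i)$. For $r>0$, the points $p_i$ with $r/2<m_i\le r$ therefore form two sets, each of $h$-diameter at most $\log(8Q)$. Let $u$ precede $v$ on one of the four carrots, and let both belong to one of these sets. By \eqref{klength} and Lemma \ref{jj}, the part of the carrot between them has quasihyperbolic length at most
$$3c\log\Big(1+\frac{c\,d(v)}{d(u)}\Big)\le3c\big(\log(2c)+j_G(u,v)\big)\le Cac\Lambda .$$
By \eqref{Lam}, at most $e^{C\Lambda}$ indices satisfy $r/2<m_i\le r$. Summing over dyadic scales, we obtain
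\begin{equation}\label{sum}
\sum_{m_i\le r}d'(p_i)\le Q_1r\quad(r>0),\qquad Q_1=e^{C\Lambda}.
\end{equation}

By \eqref{sides}, \eqref{turn} and \eqref{sum}, $\ell(\Gamma)\le3QQ_1|x'-y'|$. Next fix $k$. By \eqref{cone}, the inequality $\varrho(p_i,p_k)\le2Qd'(p_k)$ holds either for all $i\le k$ or for all $i\ge k$. For these $i$ we have $m_i\le4Qd'(p_k)$. By \eqref{sum}, one of the two parts into which $p_k'$ divides $\Gamma$ has length at most $4QQ_1d'(p_k)$. By \eqref{sides}, the same holds at every point of $\Gamma$, up to an absolute factor. Thus $G'$ is $e^{C\Lambda}$-uniform. \qed

\section{The proof of Theorem \ref{thm2}}\label{sec-4}

\noindent{\bf Basic assumption.} By the Hahn--Banach theorem, applied twice, we may write $E=\IR\times\IR\times F$ so that the norm of $E$ is equivalent, with an absolute constant, to
$$|(t,x,y)|=\max\{|t|,|x|,|y|\}.$$
We use this norm until Subsection \ref{last}. We write $\xi=(x,y)$ and $e_1=(1,0,0)$. A dot denotes a derivative, and $C$ now denotes absolute constants.

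Fix $0<\varepsilon\le1/100$, put $\kappa=\varepsilon/2000$, and assume that $c\ge1/\kappa$ and $\log a\ge1/\kappa$. With $H=a\log a$, let
$$W_1=H(ac)^{-1/n},\qquad W_2=n\log(1+H/n),\qquad W=\kappa\max\{W_1,W_2\},$$
where $W_1=W_2=H$ if $n=\infty$. Then $W\ge\kappa\log a\ge1$ and $cW\ge\kappa\Lambda_n(a,c)/2$. Further, put
$$\delta=1/a,\qquad\lambda=\tfrac14\log a,\qquad b=\varepsilon\lambda,\qquad m=\lfloor cW/\lambda\rfloor-1\ge3,$$
$$t_i=-(i+1)\lambda,\qquad\sigma_i=e^{t_i/c}\qquad(1\le i\le m).$$
Then $cW/2\le|t_m|\le cW$ and $e^{-W}\le\sigma_i\le1$.

We construct a ladder $Y$ with $m$ rungs and two embeddings of it. The first has a uniform image, but makes the two rails converge rapidly. The second keeps the rails apart and spreads out the rungs.

\subsection{The ladder and the target domain}
The two rails and the top of the ladder are
\begin{gather*}
Y_\pm=\{-(m+2)\lambda<t<2,\ 1<\pm x<3,\ |y|<1\},\\
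Y_0=\{0<t<2,\ |x|<3,\ |y|<1\}.
\end{gather*}
Let $U=Y_+\cup Y_0\cup Y_-$. Let $\Gamma_i$ be the polygon with vertices
$$(t_i-1,2,0),\quad(t_i-1,0,0),\quad(t_i+b+1,0,0),\quad(t_i+b+1,-2,0),$$
and let $Y$ be the union of $U$ and the open $\delta$-neighbourhoods of the $\Gamma_i$. Thus $Y$ is a union of $3m+3$ convex \emph{boxes}, namely $Y_\pm$, $Y_0$ and the $\delta$-neighbourhoods of the sides of the $\Gamma_i$. Define $\cE(t,\xi)=e^t(1,\xi)$.

\begin{lem}\label{target}
The domain $\cE(Y)$ is $Ca$-uniform. If $\cE(U)$ is $c'$-uniform, then $c'\ge\frac14e^{cW/2}$.
\end{lem}

\begin{proof}
The points $\cE(t_m,\pm2,0)$ are at distance $4e^{t_m}$. A path joining them in $\cE(U)$ meets $\cE(Y_0)$ and so has length at least $1$. This proves the second statement.

Let $p,q\in\overline Y$, and let $\tau$ be the larger of their first coordinates. Then $|\cE p-\cE q|$ is comparable to $e^\tau\min\{1,|p-q|\}$. Consequently $d_{\cE(Y)}(\cE(t,\xi))$ is comparable to $e^td_Y(t,\xi)$. All constants here are absolute. Now let $p,q\in Y$.

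Suppose that $|p-q|<1/2$. Disjoint boxes are at distance at least $1/2$, so boxes containing $p$ and $q$ intersect. Inspecting each coordinate, we find a ball $\IB(o,\delta)$ in the intersection with $|p-o|,|q-o|\le1$. Lemma \ref{star} gives a $5a$-uniform path of $Y$ in $\overline\IB(o,1)$. Its image is $Ca$-uniform.

Suppose that $|p-q|\ge1/2$. From $p$ go straight to the centre of a ball of radius $\delta$ that contains $p$ and lies in a box. Continue as follows to the axis $\{x=-2,\ y=0\}$ of $Y_-$.
\begin{itemize}
\item From $Y_-$ or $Y_0$, use a segment on which $t$ is constant.
\item From $\Gamma_i$, follow $\Gamma_i$.
\item From $Y_+$, move with constant $t$ to the axis of $Y_+$. Follow this axis in the direction of increasing $t$ to the next $\Gamma_i$, and then follow $\Gamma_i$. If there is no next $\Gamma_i$, cross over through $Y_0$ at a level $t\ge1$.
\end{itemize}
Do the same for $q$, and join the two resulting points along the axis of $Y_-$.

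We obtain a polygon with a bounded number of sides, on which $t\le\tau+4\lambda$. Each side is parallel to $e_1$ or has length at most $6$. So the image has length at most $Ce^{\tau+4\lambda}=Cae^\tau\le Ca|\cE p-\cE q|$.

The polygon splits into two parts, starting at $p$ and at $q$. On the first side of each part, $d_Y$ is at least the distance from the starting point. After the first side, $t$ does not decrease and $d_Y\ge\delta$. At such a point the image has travelled a length of at most $Ce^t$, and its distance to the boundary is at least $\delta e^t/C$. Hence the image is $Ca$-uniform.
\end{proof}

\subsection{The second embedding on the rails}
The middle part of the $i$th rung is $Z_i=\{t_i\le t\le t_i+b,\ |\xi|<\delta\}$. Remove the interiors of the $Z_i$ from $Y\cap\{t\le0\}$. Two components remain, and we call them $K_+$ and $K_-$, where $K_\pm$ meets $Y_\pm$. For $t\le0$ let
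$$\omega_+(t)=t,\qquad\omega_-(t)=\max\{(1+\varepsilon)t,\,t-b\},\qquad\chi(t)=\min\{1,\varepsilon|t|\}.$$
For $t\le-\lambda$, and in particular on all rungs, $\omega_-(t)=t-b$ and $\chi(t)=1$. With $v=(2,-1,0)$, define
$$\Phi(t,\xi)=\begin{cases}e^{t/c}(c,\xi)&\text{on }Y_0,\\ e^{\omega_\pm(t)/c}(c,\xi)\mp\chi(t)v&\text{on }K_\pm .\end{cases}$$
Note that $e^{\omega_\pm(t)/c}\ge1/2$ for $-1/\varepsilon\le t\le0$.

\begin{lem}\label{source}
The domain $\Phi(U)$ is $Cc$-uniform.
\end{lem}

\begin{proof}
If we drop the term $\chi(t)v$, the images of $Y_\pm$ and $Y_0$ become convex truncated cones $V_\pm$ and $V_0$ of diameter at most $2c$. The set $V_\pm\cap V_0$ contains $\IB(o_\pm,1/2)$, where $o_\pm=(c+1,\pm2,0)$. By Lemma \ref{star}, $V_\pm\cup V_0$ is $Cc$-uniform.

The dropped term is restored by a mapping $L_\pm(z)=z\mp\chi_\pm(z)v$, where $\chi_\pm$ is a $2\varepsilon$-Lipschitz function of the first coordinate that vanishes on $V_0$. Thus $L_\pm$ is a $2$-bilipschitz homeomorphism of $E$, and $\Phi(Y_\pm\cup Y_0)=L_\pm(V_\pm\cup V_0)$ is $Cc$-uniform.

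It remains to join $z\in\Phi(Y_+)$ to $w\in\Phi(Y_-)$. Their $x$-coordinates differ by at least $1$. Use the paths $L_+[L_+^{-1}z,o_+]$, $[o_+,o_-]$ and $L_-[o_-,L_-^{-1}w]$. The total length is at most $Cc$. By convexity the outer two are $Cc$-carrots starting at $z$ and $w$, and on the middle one the distance to the boundary is at least $1/2$.
\end{proof}

\subsection{The second embedding on the rungs}
We first choose the directions in which the rungs spread out. The two cases of the proof correspond to the two terms of $\Lambda_n$.

\begin{lem}\label{dir}
There are $0<\theta\le1/2$ with $W\le2\kappa\theta H$, and vectors $\nu_1,\dots,\nu_m\in\IR\times\{0\}\times F$ of norm at most $1$, such that for $i<j$ and $0\le r\le1$,
\begin{equation}\label{sep}
|c(\sigma_i-\sigma_j)e_1+r(\nu_i-\nu_j)|\ge\max\{\sigma_i,\theta r\}.
\end{equation}
\end{lem}

\begin{proof}
We have $c(\sigma_i-\sigma_{i+1})=c(1-e^{-\lambda/c})\sigma_i\ge\sigma_i$. By a volume count, the unit ball of a $k$-dimensional space contains at least $\theta^{-k}$ points at mutual distances at least $\theta$. By Riesz's lemma, it contains infinitely many if $k=\infty$ and $\theta=1/2$.

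Suppose that $W_1\ge W_2$. Let $\theta=\frac12(ac)^{-1/n}$. Then $W=2\kappa\theta H$, and for finite $n$ we have $m\le4\kappa(ac)^{1-1/n}\le\theta^{1-n}$. Choose the $\nu_i$ at mutual distances at least $\theta$, and number them so that their first coordinates do not increase. There is then no cancellation in \eqref{sep}, and \eqref{sep} follows.

Suppose that $W_2>W_1$, so that $n<\infty$. If $n=2$, take $\theta=e^{-W}$ and $\nu_i=0$; then \eqref{sep} holds because $\sigma_i\ge\theta$. If $n\ge3$, take $\theta=\frac12e^{-W/(n-2)}$ and $N=\lceil e^W\rceil\le\theta^{2-n}$. Let $\nu_i$ run periodically through $N$ points of the unit ball of $F$ at mutual distances at least $\theta$. If $\nu_i\ne\nu_j$, then \eqref{sep} is clear. If $\nu_i=\nu_j$, then $j\ge i+N$ and $c(\sigma_i-\sigma_j)\ge Ne^{-W}\ge1$, so \eqref{sep} holds again.

With $X=H/n$, both choices satisfy $1/\theta\le2\sqrt{1+X}$. Since $\sqrt{1+X}\log(1+X)\le X$, we get $W/\theta\le2\kappa H$.
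\end{proof}

For $-1\le u\le1$ write $r=1-|u|$, and put
\begin{align*}
\gamma_i(u)&=c\sigma_ie_1+uv+r\nu_i,\\
\rho_i(u)&=\min\Big\{\delta\sigma_i+\frac r2,\ \frac{\sigma_i+\theta r}{20},\ \max\Big\{\delta\sigma_i-\frac r2,\,\mu_i\Big\}\Big\},
\end{align*}
where $0<\mu_i\le1$. The path $\gamma_i$ is $3$-Lipschitz, its second coordinate is $-u$, and its first coordinate $s_i$ satisfies $1\le\dot s_i\le3$. The function $\rho_i$ is $\frac12$-Lipschitz, and $\rho_i(\pm1)=\delta\sigma_i$. If $\mu_i=1$, the third term of the minimum plays no role, and
\begin{align*}
\int_{-1}^1\frac{\dot s_i\,du}{\rho_i}&\le3\Big(4\log(ae^W)+\frac{40W}{\theta}\Big)\\
&\le12\log a+252\kappa H\le\frac{\varepsilon H}4=ab .
\end{align*}
The integral is continuous in $\mu_i$ and tends to $\infty$ as $\mu_i\to0$. We fix $\mu_i$ so that it equals $ab$. Then the formula
$$t=t_i+\int_{-1}^u\frac{\dot s_i(w)}{a\rho_i(w)}\,dw$$
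defines a bilipschitz mapping $t\mapsto u$ of $[t_i,t_i+b]$ onto $[-1,1]$. We set
$$\Phi(t,\xi)=\gamma_i(u)+(0,a\rho_i(u)\xi)\qquad\text{on }Z_i .$$
On the two end faces of $Z_i$ this equals $\sigma_i(c,\xi)\mp v$, in agreement with the definition on $K_\pm$.

Near each point of $Y$, the mapping $\Phi$ has the form
\begin{equation}\label{form}
(t,\xi)\mapsto\big(\phi(t),\,g(t)+\sigma(t)\xi\big)
\end{equation}
with Lipschitz functions $\phi$, $g$ and $\sigma>0$. Here $\sigma$ defines a continuous function on $Y$, and almost everywhere
\begin{equation}\label{der}
\Big|\frac{\dot\phi}\sigma-1\Big|\le5\varepsilon,\qquad|\dot g|+|\dot\sigma||\xi|\le3\sigma,\qquad\frac{|\dot\sigma|}\sigma\le\begin{cases}a&\text{on the }Z_i,\\1&\text{elsewhere.}\end{cases}
\end{equation}
Indeed, on $Z_i$ we have $\dot\phi=\sigma=a\rho_i$ and $0<\dot u\le\sigma$, so that $|\dot g|\le\sigma$ and $|\dot\sigma|\le a\sigma/2$. Elsewhere \eqref{der} is immediate, because $\sigma\ge1/2$ where $\dot\chi\ne0$. In particular $\Phi$ is a local homeomorphism. The mapping $\cE$ also satisfies \eqref{form} and \eqref{der}, with $\phi=\sigma=e^t$ and $g=0$.

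\begin{lem}\label{inj}
The mapping $\Phi$ is injective on $Y$.
\end{lem}

\begin{proof}
It is injective on each of $Y_0$, $K_\pm$ and $Z_i$, since $\phi$ increases. The first coordinate exceeds $c$ on $\Phi(Y_0)$ and is at most $c$ on $\Phi(K_\pm)$. The second coordinate is positive on $\Phi(K_+)$ and negative on $\Phi(K_-)$. So it remains to consider a point
$$z=\gamma_i(u)+(0,\zeta),\qquad|\zeta|<\rho_i(u),\quad-1<u<1 .$$

Suppose that $z$ also lies in the image of $Z_j$, $j\ne i$, with parameter $u^*$. We may assume that $\rho:=\rho_i(u)\ge\rho_j(u^*)$. Then $|\gamma_i(u)-\gamma_j(u^*)|<2\rho$. Hence $|u-u^*|<2\rho$ and $|\gamma_i(u)-\gamma_j(u)|<8\rho$. But by \eqref{sep} this distance is at least $\max\{\sigma_i,\theta r\}\ge10\rho$, a contradiction.

Suppose that $z=\Phi(t,x,y)$ with $(t,x,y)\in Y_0\cup K_+\cup K_-$. The first coordinate of $z$ is at most $c\sigma_1+2\le c-500/\varepsilon+2$. Points with $t\ge-1/\varepsilon$ have images with first coordinate at least $c-2/\varepsilon-2$. So the point lies in $K_+$ or $K_-$, and $\chi(t)=1$. Write $\sigma=e^{\omega_\pm(t)/c}$.

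If the point lies in $K_+$, put $w=1+u\ge r$. Comparing the first two coordinates of $z+v$ gives
$$0<c(\sigma-\sigma_i)\le3w,\qquad-\delta\sigma<\sigma x<\delta\sigma_i-w/2 .$$
Hence $w\le5\delta\sigma_i$, and then $t_i<t\le t_i+15\delta$ and $x<1$. There is no such point in $K_+$.

If the point lies in $K_-$, put $w=1-u\ge r$. Comparing coordinates of $z-v$ gives
$$0<c(\sigma_i-\sigma)\le3w,\qquad w/2-\delta\sigma_i<\sigma x<\delta\sigma .$$
Hence $w\le4\delta\sigma_i$, and then $t_i+b-24\delta\le t<t_i+b$ and $x>-1$. There is no such point in $K_-$.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}\label{last}
We return to the original norm $\|\cdot\|$ of $E$. Let $A(t,\xi)=(t/\varepsilon,\xi)$ and $\widetilde Y=A(Y)$. Let $\Psi$ be either of the embeddings $\Psi_1=A\Phi A^{-1}$ and $\Psi_2=A\cE A^{-1}$ of $\widetilde Y$, and regard the corresponding $\sigma$ as a function on $\widetilde Y$. For small $\varepsilon$ there is $L=1+C\varepsilon$ such that, for every $p\in\widetilde Y$:
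\begin{enumerate}
\item[(a)] $\Psi/\sigma(p)$ is $L$-bilipschitz near $p$;
\item[(b)] $1/L\le\sigma(q)/\sigma(p)\le L$ if $[p,q]\subset\widetilde Y$ and $\|p-q\|\le2d_{\widetilde Y}(p)$.
\end{enumerate}

Indeed, locally $\Psi(t,\xi)=(\phi(\varepsilon t)/\varepsilon,\ g(\varepsilon t)+\sigma(\varepsilon t)\xi)$. By \eqref{der}, the mapping $\Psi/\sigma(p)-\mathrm{id}$ is $C\varepsilon$-Lipschitz near $p$, which gives (a). On the segment $A^{-1}[p,q]$ the first coordinate varies by at most $C\varepsilon d_{\widetilde Y}(p)\le C\varepsilon\le1/2$. If this segment meets some $Z_i$, it stays in the part of that rung where $|\xi|<\delta$, and so $d_{\widetilde Y}(p)\le C/a$. Whether it does or not, the last estimate of \eqref{der} gives (b).

Let $\Omega\subset\widetilde Y$ be a domain and $p\in\Omega$. We claim that
\begin{equation}\label{dd}
L^{-2}\sigma(p)d_\Omega(p)\le d_{\Psi(\Omega)}(\Psi p)\le L^2\sigma(p)d_\Omega(p).
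\end{equation}
Take a half-open segment $[p,q)\subset\Omega$ with $q\in\partial\Omega$ and $\|p-q\|$ close to $d_\Omega(p)$. By (a) and (b), its image has length at most $L^2\sigma(p)\|p-q\|$. So the image converges to a point, which cannot belong to $\Psi(\Omega)$. This gives the upper bound. If the lower bound failed, some half-open segment in $\Psi(\Omega)$ from $\Psi p$ to the boundary would be shorter than $L^{-2}\sigma(p)d_\Omega(p)$. By (a) and (b), its preimage would have length less than $d_\Omega(p)$ and would converge in $\Omega$, which is impossible.

By (a) and \eqref{dd}, $\Psi$ changes quasihyperbolic lengths in every subdomain by a factor of at most $L^3$. Fix $\varepsilon=\varepsilon(M)$ so that $L^6\le M$, and put
$$D=A\Phi(Y),\qquad G=A\Phi(U),\qquad D'=A\cE(Y),\qquad f=\Psi_2\circ\Psi_1^{-1}.$$
Then $f:D\to D'$ is $\psi$-FQC with $\psi(t)=Mt$, it is locally $M$-bilipschitz up to scaling, and $f(G)=A\cE(U)$.

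The mapping $A$ and the change of norm alter uniformity constants by factors depending only on $M$. By Lemmas \ref{target} and \ref{source}, there is $B=B(M)\ge1$ such that $D'$ is $Ba$-uniform, $G$ is $Bc$-uniform, and $f(G)$ is not $c'$-uniform unless
$$c'\ge B^{-1}e^{cW/2}\ge B^{-1}\exp\big(\kappa\Lambda_n(a,c)/4\big).$$

Finally, apply this construction with $a/B$ and $c/B$ in place of $a$ and $c$. For $a\ge B^2$, the concavity of $\log(1+t)$ gives $\Lambda_n(a/B,c/B)\ge\Lambda_n(a,c)/(2B^2)$. Since $\Lambda_n(a,c)\ge c\log a$, the factor $B^{-1}$ is absorbed when $a$ and $c$ exceed a constant depending only on $M$. This proves Theorem \ref{thm2}. \qed

\end{document}
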